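\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mcc}{\mathcal{M}}
\DeclareMathOperator{\gp}{gp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\supp}{supp}
\let\phi=\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Initial ideals and Betti numbers of toric face rings]
{Initial ideals and Betti numbers of toric face rings:
short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruns, Koch and R\"omer described the initial ideals of toric face
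rings and stated a formula for their graded Betti numbers in the case
of a fan. We show that this formula is false as stated. A corrected
formula has a proof of a few lines and holds for every monoidal
complex, embedded or not. It gives back the original one whenever the
cancellation lemma of the original proof is valid, and we determine
when that is. We also give a short direct proof of the theorem on
initial ideals in full generality.
\end{abstract}

\maketitle

\section{Introduction}

Many invariants of rings with a monomial basis can be read off from
polyhedral or topological data. The Betti numbers of a
Stanley--Reisner ring are given by Hochster's formula \cite{Ho}, and
those of an affine monoid algebra by the homology of squarefree
divisor complexes; see Campillo--Mariju\'an \cite{CM}, Bruns--Herzog
\cite{BH} and \cite[Theorem 9.2]{MS}. Initial ideals of toric ideals
are governed by regular subdivisions, as Sturmfels showed
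\cite[Chapter 8]{Stu}.

Toric face rings, which go back to Stanley \cite{Sta}, contain both
classes of rings. Bruns, Koch and R\"omer \cite{BKR} set out to extend
the results above to them. Their main theorem \cite[Theorem 4.5]{BKR}
states that for a monoidal complex $\Mcc$ on a rational pointed fan
\begin{equation}\label{old}
\beta_{i,h}^S(K[\Mcc])=\dim_K\widetilde H_{i-1}(\Delta_h,\Delta_{h,\Mcc}),
\end{equation}
where $(\Delta_h,\Delta_{h,\Mcc})$ is a pair of simplicial complexes
whose definition is recalled in Section \ref{betti}. (We use the
numbering of the arXiv version of \cite{BKR}.)

This theorem cannot be proved as stated. Example \ref{prism} is a fan
in $\R^4$ with six rays for which, over every field, the left side of
\eqref{old} is $0$ and the right side is $1$. The error lies in the
cancellation lemma \cite[Lemma 4.4(i)]{BKR}, which is also quoted in
\cite[Lemma 4.3]{Ng}.

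The repair simplifies the proof. A face of $\Delta_h$ records a
squarefree divisor of $h$. If one records the complementary divisor as
well, there is nothing left to cancel, and the resulting formula
(Theorem \ref{tor}) needs no embedding, no positivity and no
generators of the presentation ideal. It also covers the M\"obius
strip that served in \cite{BKR} as an obstruction to a general
formula. We deduce \eqref{old} for all complexes that satisfy the
cancellation lemma, and show that these are exactly the subcomplexes
of the face complex of an affine monoid. The use of graded pieces of
the Koszul complex is the classical method of \cite{Ho,BH}, and the
grading monoid is that of \cite{BKR}. Our contribution is the choice
of cells.

The other principal result of \cite{BKR}, Theorem 3.4 there,
identifies the radical of an initial ideal of the presentation ideal.
It is essentially equivalent to a theorem of Brun and R\"omer
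\cite[Theorem 5.11]{BR}. The proof in \cite{BKR} decomposes the ideal
along the facets, carries the decomposition over to the initial ideal
by Buchberger's algorithm, and then quotes the case of one monoid from
\cite[Theorem 7.18]{BG}. We prove the whole theorem by comparing
coefficients, without any of these steps. The idea of clearing
denominators in a linear program comes from Sturmfels' proof for
triangulations \cite[Theorem 8.3]{Stu}.

No result of \cite{BKR} is used in the proofs. We need only the Koszul
resolution and elementary facts on cones and linear programs.

\section{Monoidal complexes and their monomials}

We recall the objects of \cite{BKR}. A \emph{conical complex} $\Sigma$
is a finite family of polyhedral cones $C_c$, $c\in\Sigma$, closed
under taking faces and glued linearly so that any two meet in a common
face. It is a \emph{fan} if all this takes place in one space $\R^n$.
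A \emph{monoidal complex} $\Mcc$ on $\Sigma$ consists of affine monoids
$M_c$ of lattice points with $\R_+M_c=C_c$, such that
$M_d=M_c\cap C_d$ whenever $C_d$ is a face of $C_c$. Let $|\Mcc|$ be
the union of the $M_c$. The \emph{toric face ring} $K[\Mcc]$ over a
field $K$ has the basis $t^a$, $a\in|\Mcc|$. The product $t^at^b$ is
$t^{a+b}$ if $a$ and $b$ lie in a common $M_c$, and is $0$ otherwise.

We shall often use the basic property of faces:
\begin{equation}\label{face}
\text{a sum of points of a cone lies in a face only if every summand does.}
\end{equation}
It shows that the linear map $p_c\colon K[\Mcc]\to K[M_c]$ which fixes
$t^a$ for $a\in M_c$ and kills all other $t^a$ is a ring homomorphism.
Together the $p_c$ embed $K[\Mcc]$ in a product of domains. Hence
every toric face ring is reduced.

Throughout, $(a_e)_{e\in E}$ is a finite family in $|\Mcc|$ such that
each $M_c$ is generated by the $a_e$ with $e$ in
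$E_c=\{e\in E:a_e\in M_c\}$. We put $S=K[X_e:e\in E]$ and
$$
\phi\colon S\to K[\Mcc],\quad X_e\mapsto t^{a_e},\qquad I_\Mcc=\Ker\phi .
$$
The map $\phi$ sends each monomial to a basis element or to $0$, and
every basis element occurs.

\begin{lem}\label{mono}
Let $u\in\N^E$ and $a\in M_c$. Then $\phi(X^u)=t^a$ if and only if
$\supp u\subseteq E_c$ and $\sum u_ea_e=a$.
\end{lem}

\begin{proof}
If $\phi(X^u)=t^a$, then $p_c$ does not kill $\phi(X^u)$. So it kills
no factor $t^{a_e}$, and $\supp u\subseteq E_c$. The rest is
multiplication in $K[M_c]$.
\end{proof}

\section{Initial ideals of toric face rings}

Fix $w\in\N^E$ and give $X^u$ the weight $w\cdot u$. For $0\ne f\in S$
let $\ini_w(f)$ be the sum of the terms of $f$ of largest weight. The
ideal $\ini_w(I_\Mcc)$ is generated by the $\ini_w(f)$ with
$0\neq f\in I_\Mcc$.

The \emph{height} of a point $a\in C_c$ is
\begin{equation}\label{lp}
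\htt(a)=\min\Bigl\{w\cdot q\ :\ q\in\R_+^{E_c},\ \sum q_ea_e=a\Bigr\}.
\end{equation}
By \eqref{face} it does not depend on $c$. For $a\in M_c$ this is a
feasible linear program with rational data that is bounded below, so
the minimum is attained at a rational point $q$.

Let $C'_c$ be the cone generated by the points $(a_e,w_e)$,
$e\in E_c$. Its \emph{bottom} is the graph of $\htt$ over $C_c$. The
bottom is a union of faces of $C'_c$: if some point of a face can be
lowered within $C_c'$, then so can every point in the relative interior
of that face. The projections $D_d$ of these bottom faces form the
regular subdivision of $\Sigma$ defined by $w$. The monoidal complex
$\Mcc_w$ on this subdivision assigns to $D_d$ the monoid generated by
the $a_e\in D_d$ with $w_e=\htt(a_e)$. Let $J_{\Mcc_w}$ be the kernel of
$$
\psi\colon S\to K[\Mcc_w],\qquad
X_e\mapsto
\begin{cases}
t^{a_e}&\text{if }w_e=\htt(a_e),\\
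0&\text{otherwise.}
\end{cases}
$$

If $\phi(X^u)=t^a$, then $w\cdot u\ge\htt(a)$ by Lemma \ref{mono}. We
call $X^u$ \emph{tight} if $\phi(X^u)=t^a$ for some $a$ and
$w\cdot u=\htt(a)$.

\begin{lem}\label{tight}
If $X^u$ is tight and $\phi(X^u)=t^a$, then $\psi(X^u)=t^a$. All other
monomials are killed by $\psi$.
\end{lem}

\begin{proof}
By Lemma \ref{mono} for $\Mcc_w$, we have $\psi(X^u)=t^a$ exactly when
the points $(a_e,w_e)$, $e\in\supp u$, lie in one bottom face of some
$C'_c$ and $\sum u_ea_e=a$. By \eqref{face}, this means that
$\supp u\subseteq E_c$ and that $\sum u_e(a_e,w_e)=(a,w\cdot u)$ lies
in the bottom of $C'_c$. In other words, $\phi(X^u)=t^a$ and
$w\cdot u=\htt(a)$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.4]{BKR}}]\label{initial}
For every monoidal complex $\Mcc$ and every $w\in\N^E$ one has
$\Rad\ini_w(I_\Mcc)=J_{\Mcc_w}$.
\end{thm}

\begin{proof}
Let $0\ne f\in I_\Mcc$ have largest weight $s$. By Lemma \ref{tight},
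only basis elements $t^a$ with $\htt(a)=s$ can occur in
$\psi(\ini_w(f))$. For such an $a$, every monomial $X^u$ of $f$ with
$\phi(X^u)=t^a$ satisfies $s=\htt(a)\le w\cdot u\le s$. It is therefore
tight and belongs to $\ini_w(f)$. So $t^a$ has the same coefficient in
$\psi(\ini_w(f))$ as in $\phi(f)=0$. This proves
$\ini_w(I_\Mcc)\subseteq J_{\Mcc_w}$. Since $K[\Mcc_w]$ is reduced,
$\Rad\ini_w(I_\Mcc)\subseteq J_{\Mcc_w}$.

Conversely, Lemma \ref{tight} shows that $J_{\Mcc_w}$ is spanned over
$K$ by
\begin{enumerate}
\item the differences of tight monomials with the same image under $\phi$,
\item the monomials $X^u$ with $\phi(X^u)=0$, and
\item the monomials $X^u$ with $\phi(X^u)=t^a$ and $w\cdot u>\htt(a)$.
\end{enumerate}
Elements of the first two kinds lie in $I_\Mcc$ and are their own
initial forms. For the third kind, take a rational optimal solution $q$
of \eqref{lp} and an integer $m\ge1$ with $mq$ integral. Then
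$X^{mu}-X^{mq}$ lies in $I_\Mcc$ and has the initial form $(X^u)^m$.
Hence $J_{\Mcc_w}\subseteq\Rad\ini_w(I_\Mcc)$.
\end{proof}

\begin{rem}
In \cite{BKR} the first case in the definition of $\psi$ is written as
$a_e\in|\Mcc_w|$. Where this differs from $w_e=\htt(a_e)$, the latter
must be meant. For instance, take the monoid $\N$ with generators
$1,2$ and $w=(1,3)$. Then $\ini_w(I_\Mcc)=(X_2)$, so $X_2$ has to go to
$0$ although $2\in|\Mcc_w|$.
\end{rem}

\section{Betti numbers and divisor complexes}\label{betti}

We use the grading of \cite{BKR}. Let $B_\Mcc\subseteq I_\Mcc$ be the
ideal generated by the binomials $X^u-X^v$ with
$\phi(X^u)=\phi(X^v)\ne0$. Write $u\sim v$ if $X^u-X^v\in B_\Mcc$, and
let $H$ be the commutative monoid $\N^E/{\sim}$. The degree of $X^u$ is
the class $g$ of $u$. The element $\phi(X^u)$ depends only on $g$, and
we denote it by $\phi(g)$. Then $\phi(g+g')=\phi(g)\phi(g')$, and by the
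definition of $B_\Mcc$
\begin{equation}\label{basis}
\text{the nonzero $\phi(g)$, $g\in H$, are pairwise distinct and form a
basis of $K[\Mcc]$.}
\end{equation}
Thus $K[\Mcc]$ is $H$-graded. For $F\subseteq E$ let $f_F\in H$ be the
degree of $\prod_{e\in F}X_e$, and write $f_e=f_{\{e\}}$.

The Koszul complex on the $X_e$ is an $H$-graded free resolution of
$K=S/(X_e:e\in E)$. So $\Tor^S(K[\Mcc],K)$ is $H$-graded, and the
\emph{graded Betti numbers} are
$$
\beta^S_{i,h}(K[\Mcc])=\dim_K\Tor_i^S(K[\Mcc],K)_h .
$$
These are the numbers considered in \cite{BKR}. As usual, they count
the free generators in a minimal $H$-graded resolution whenever one
exists, but we shall not need such a resolution.

For $h\in H$ let $P_h$ be the set of all pairs
$$
(F,g),\qquad F\subseteq E,\quad g\in H,\quad g+f_F=h .
$$
We regard $(F,g)$ as a cell of dimension $|F|-1$ with \emph{label} $F$.
Its faces are the cells $(F',g+f_{F\setminus F'})$, one for each
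$F'\subseteq F$. So $P_h$ is a complex of simplices with empty cell
$(\emptyset,h)$, in which different cells may carry the same label. The
cells with $\phi(g)=0$ form a subcomplex $Q_h$, possibly without any
cell.

Order $E$. The augmented chain complex of $P_h$ over $K$ has the
differential
$$
\partial(F,g)=\sum_{k=0}^r(-1)^k\bigl(F\setminus\{e_k\},\,g+f_{e_k}\bigr),
\qquad F=\{e_0<\dots<e_r\}.
$$
We write $\widetilde H(P_h,Q_h)$ for the homology of its quotient by
the span of $Q_h$.

\begin{thm}\label{tor}
For every monoidal complex $\Mcc$, all $h\in H$ and all $i\ge0$,
$$
\Tor_i^S(K[\Mcc],K)_h\cong\widetilde H_{i-1}(P_h,Q_h).
$$
\end{thm}

\begin{proof}
The left side is the homology in degree $h$ of the Koszul complex of
$K[\Mcc]$. This complex is free over $K[\Mcc]$ on symbols
$\varepsilon_F$, $F\subseteq E$, of homological degree $|F|$ and
$H$-degree $f_F$. By \eqref{basis}, its part of degree $h$ has the
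$K$-basis $\phi(g)\varepsilon_F$ with $(F,g)\in P_h\setminus Q_h$. The
differential sends $\phi(g)\varepsilon_F$ to
$\sum_k(-1)^k\phi(g+f_{e_k})\,\varepsilon_{F\setminus\{e_k\}}$. Hence
$(F,g)\mapsto\phi(g)\varepsilon_F$ is a chain map onto this part, and
its kernel is the span of $Q_h$.
\end{proof}

The simplicial complexes in \eqref{old} arise by forgetting $g$:
\begin{align*}
\Delta_h&=\{F\subseteq E:(F,g)\in P_h\text{ for some }g\},\\
\Delta_{h,\Mcc}&=\{F\subseteq E:(F,g)\in Q_h\text{ for some }g\}.
\end{align*}
This does no harm if $\Mcc$ has the following cancellation property,
which \cite[Lemma 4.4(i)]{BKR} asserts for all rational pointed fans:
\begin{equation}\label{C}
g+k=g'+k\quad\Longrightarrow\quad\phi(g)=\phi(g')
\qquad(g,g',k\in H).\tag{C}
\end{equation}

\begin{cor}\label{cor}
If $\Mcc$ satisfies \eqref{C}, then \eqref{old} holds for all $i$ and $h$.
\end{cor}

\begin{proof}
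By \eqref{C}, all cells $(F,g)$ with a given label $F\in\Delta_h$ have
the same $\phi(g)$. If this value is $0$, then $F\in\Delta_{h,\Mcc}$.
Otherwise $F\notin\Delta_{h,\Mcc}$, and there is only one such cell by
\eqref{basis}. So the chain map $(F,g)\mapsto F$ is a bijection from
$P_h\setminus Q_h$ to $\Delta_h\setminus\Delta_{h,\Mcc}$, and the two
relative chain complexes are isomorphic.
\end{proof}

Next we determine the scope of \eqref{C}. A \emph{face} of an affine
monoid $N$ is its intersection with a face of $\R_+N$. Equivalently,
it is a submonoid that contains $x,y\in N$ whenever it contains $x+y$.
The faces of $N$ form a monoidal complex.

\begin{prop}\label{scope}
A monoidal complex satisfies \eqref{C} if and only if it is isomorphic
to a subcomplex of the complex of faces of an affine monoid.
\end{prop}

\begin{proof}
Let the $M_c$ be faces of $N$. The map $u\mapsto\sum u_ea_e$ induces a
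homomorphism $H\to N$. If $g+k=g'+k$, then $g$ and $g'$ have the same
image $a\in N$. If $a$ lies in some $M_c$, then all representatives of
$g$ and $g'$ are supported in $E_c$, and $\phi(g)=t^a=\phi(g')$.
Otherwise $\phi(g)=0=\phi(g')$.

Conversely, assume \eqref{C}. Let $\nu$ be the natural map from $H$ to
its Grothendieck group modulo torsion. Then $N=\nu(H)$ is an affine
monoid. We claim that $\nu(g)=\nu(g')$ and $\phi(g)\neq0$ imply $g=g'$.
Indeed, $mg+k=mg'+k$ for some $m\ge1$ and $k\in H$. With $\phi(g)=t^a$
we get $\phi(g')^m=t^{ma}$ from \eqref{C}. Hence $\phi(g')=t^a$, and
$g=g'$ by \eqref{basis}.

Let $H_c$ be the set of $g$ with $\phi(g)=t^a$ for some $a\in M_c$. It
is a copy of $M_c$, and by the claim $\nu$ is injective on the union of
the $H_c$. If $\nu(g)+\nu(g')\in\nu(H_c)$, then $g+g'\in H_c$ by the
claim, and $g,g'\in H_c$ by Lemma \ref{mono}. So the $\nu(H_c)$ are
faces of $N$, and they form a complex isomorphic to $\Mcc$.
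\end{proof}

In particular, \eqref{old} holds for affine monoid algebras and, with
$N=\N^n$, for Stanley--Reisner rings. These are the classical cases
mentioned in the introduction. For general fans it fails.

\begin{ex}\label{prism}
Let $x_1,x_2,x_3$ be the first three unit vectors of $\Z^4$, and put
$y_j=x_j+(0,0,0,1)$. These six points are the vertices of a triangular
prism. Consider the cones generated by
$$
\{x_1,y_1,x_2,y_2\},\qquad \{x_2,y_2,x_3,y_3\},\qquad
\{x_1,x_3\},\qquad\{y_1,x_3\}.
$$
They are the cones over two square facets of the prism, over an edge,
and over a diagonal of the third square facet. With their faces they
form a rational pointed fan. Take $M_c=C_c\cap\Z^4$. The six points
generate these monoids, and we call the corresponding variables
$X_j,Y_j$. The ideal $I_\Mcc$ is homogeneous in the standard grading
and contains no linear form. Its quadratic part has the basis
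$$
b_1=X_1Y_2-Y_1X_2,\qquad b_2=X_2Y_3-Y_2X_3,\qquad X_1Y_3,\qquad Y_1Y_3 .
$$

Exactly three monomials have the $\Z^4$-degree $(1,1,1,1)$, namely
$$
m_1=Y_1X_2X_3,\qquad m_2=X_1Y_2X_3,\qquad m_3=X_1X_2Y_3 .
$$
We have $m_2-m_1=X_3b_1$ and $m_3-m_2=X_1b_2$, and congruent monomials
have the same $\Z^4$-degree. So $m_1,m_2,m_3$ are all the monomials of
one degree $h\in H$. They lie in $I_\Mcc$, and their only proper
divisor in $I_\Mcc$ is $X_1Y_3=m_3/X_2$.

The complex $\Delta_h$ consists of three triangles, the supports of the
$m_j$. They meet pairwise in the three vertices $X_1,X_2,X_3$, so
$\Delta_h$ is homotopy equivalent to a circle. The subcomplex
$\Delta_{h,\Mcc}$ is the point $X_2$. Therefore
$$
\dim_K\widetilde H_1(\Delta_h,\Delta_{h,\Mcc})=1 .
$$
In $P_h$ the triangles are still joined at $X_3$ and $X_1$. But there
are two vertices with label $X_2$, since $\phi(m_1/X_2)\ne0$ and
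$\phi(m_3/X_2)=0$. So $P_h$ is contractible and $Q_h$ is a point.
Theorem \ref{tor} gives $\beta^S_{i,h}(K[\Mcc])=0$ for all $i$, and
\eqref{old} fails for $i=2$.

The vanishing of $\beta^S_{2,h}$ can also be checked without Theorem
\ref{tor}. This number is the dimension of the space of linear
syzygies of degree $h$ among the quadrics of $I_\Mcc$. Such a syzygy
is a linear relation among
$$
X_3b_1=m_2-m_1,\qquad X_1b_2=m_3-m_2,\qquad X_2\cdot X_1Y_3=m_3,
$$
and these polynomials are linearly independent.
\end{ex}

\begin{rem}
The proof of \cite[Lemma 4.4(i)]{BKR} assumes that two monomials of
the same $\Z^n$-degree have the same image in $K[\Mcc]$. In the
example, $Y_1X_3$ and $X_1Y_3$ have the same $\Z^4$-degree and become
congruent after multiplication by $X_2$, but only the second lies in
$I_\Mcc$. Nor is \eqref{old} rescued by requiring $\phi(g)=0$ for
\emph{all} cells with label $F$ in the definition of
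$\Delta_{h,\Mcc}$. The subcomplex then becomes $\{\emptyset\}$, and the
relative $\widetilde H_1$ is still $K$.
\end{rem}

We close with a complex that is not a fan.

\begin{ex}
The M\"obius strip of \cite[Example 4.6]{BKR} is glued from three unit
squares. Denoting the six variables by $u,v,w,x,y,z$, their relations
are $xz-uw$, $yw-vz$ and $xv-uy$. The degree $h$ considered there
consists of the monomials $uwy$, $uvz$, $xyz$ and $vwx$, so $P_h$ is a
union of four triangles. The three relations attach the last three
triangles to the first, at its vertices $u$, $y$ and $w$ respectively.
There are no further identifications, since $uz$, $wx$, $uv$, $xy$,
$yz$, $vw$ have pairwise distinct images in $K[\Mcc]$. Thus $P_h$ is
contractible. Any two generators lie in a common square and
$\phi(h)=0$, so $Q_h$ consists of the empty cell alone. Theorem
\ref{tor} yields $\beta^S_{1,h}=1$ and $\beta^S_{i,h}=0$ for $i\ne1$.
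These are the values that were computed directly in \cite{BKR}.
\end{ex}

\end{document}
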